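\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{natbib}
\usepackage{geometry}

\def\T{{ \mathrm{\scriptscriptstyle T} }}
\def\pr{{\operatorname{pr}}}
\def\dist{{\operatorname{dist}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title{A self-contained proof of Gaussian comparison above the median}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Fogarty: if a nondegenerate centered Gaussian vector plus independent symmetric noise lies in a closed convex set with probability at least 1/2, then removing the noise does not lower that probability. The existing proof rests on the Ehrhard--Borell inequality. Ours quotes no Gaussian or geometric inequality, and needs only the heat equation for the normal density and the second derivative test. The differentiation step is Borell's. We apply it to a convex set and its complement, truncated so that the relevant maximum is attained, which removes the need for smooth approximations and for conditions at infinity. The entire argument takes about a page.
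\end{abstract}

\section{Introduction}
\subsection{Anderson's Theorem and comparison above the median}

When the covariance of an asymptotically normal estimator cannot be estimated consistently, tests are often calibrated with a matrix $\Sigma_Y$ that exceeds the true covariance $\Sigma_X$ in the Loewner order. This practice is safe when the acceptance region is at least as likely under $\mathcal{N}_d(0,\Sigma_X)$ as under $\mathcal{N}_d(0,\Sigma_Y)$. \citet{and55} supplies that guarantee for convex regions symmetric about the origin. One-sided tests, such as those based on $\max_i w_i$, have acceptance regions that are convex but lack this symmetry.

\citet{fog26} shows that symmetry can be dropped for regions whose probability under the larger covariance is at least 1/2, which covers the significance levels used in practice. He deduces this from a more general theorem, in which the excess variability is any independent symmetric random vector. A different substitute for symmetry, the vanishing of a Gaussian barycenter of the region, appears in \citet[Lemma 1.13]{mil26}.

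\subsection{Towards a self-contained proof}

Let $Z\sim\mathcal{N}_d(0,I_d)$, and write $\Phi$ and $\phi$ for the univariate standard normal distribution function and density. The proof in \citet{fog26}, which is credited there to an Associate Editor, starts from the inequality of \citet{ehr83}: the map $\mathcal{K}\mapsto\Phi^{-1}\{\pr(Z\in\mathcal{K})\}$ is concave under Minkowski averages of convex sets. Nearly all of the difficulty lies in that inequality, which is strong enough to imply Gaussian isoperimetry.

Ehrhard's proof uses repeated symmetrization, and \citet{hua26} combine symmetrization with a variational problem over triples of convex sets. \citet{bor03} reaches all Borel sets through the heat equation and a maximum principle, in an argument streamlined by \citet{bar09}. That route proves an inequality for smooth functions, controls its behavior at infinity, and returns to sets by approximation. \citet{nee16} proceed by interpolation, and \citet{van18} through a stochastic game. A complete proof of the comparison theorem has so far consisted of one of these arguments followed by Fogarty's reduction.

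We show that the theorem can be proved from scratch in roughly the space that the reduction alone occupies. We keep one calculation from Borell's argument and replace its supporting analysis by a geometric observation: two points near a convex set cannot have their midpoint near a set lying at a positive distance from it. The reduction, in turn, shrinks to a single display.

\section{Comparison under independent symmetric noise}

The result to be proved is Theorem 2.1 of \citet{fog26}, with its hypotheses unchanged.

\begin{theorem}\label{thm:main}
Suppose that $X\sim\mathcal{N}_d(0,\Sigma_X)$ with $\Sigma_X\succ0$, that $W$ is independent of $X$, and that $W$ and $-W$ have the same law. If $\mathcal{K}\subseteq\mathbb{R}^d$ is closed and convex and $\pr(X+W\in\mathcal{K})\geq1/2$, then
\begin{align*}
\pr(X\in\mathcal{K})\geq\pr(X+W\in\mathcal{K}).
\end{align*}
\end{theorem}

Section \ref{sec:proof} contains the proof. Its one lemma shows that a certain function is never positive, since otherwise the derivative tests would fail at a maximum. The theorem then reduces to the fact that, among intervals of a given length, the centered one has the largest normal probability.

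For completeness we also derive the form needed for inference, Corollary 2.2 of \citet{fog26}, in which either covariance may be singular.

\begin{corollary}\label{cor:loewner}
Suppose that $X\sim\mathcal{N}_d(0,\Sigma_X)$ and $Y\sim\mathcal{N}_d(0,\Sigma_Y)$ with $\Sigma_Y\succeq\Sigma_X$. Then $\pr(X\in\mathcal{K})\geq\pr(Y\in\mathcal{K})$ for each closed convex $\mathcal{K}$ with $\pr(Y\in\mathcal{K})\geq1/2$.
\end{corollary}

Taking $\mathcal{K}=\{w:f(w)\leq a\}$ for a lower semicontinuous quasiconvex statistic $f$ gives $\pr\{f(X)>a\}\leq\pr\{f(Y)>a\}$ whenever the right side is at most 1/2.

\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:loewner}}\label{sec:proof}
\subsection{A lemma for Theorem \ref{thm:main}}

\begin{lemma}\label{lem:three}
Let $\mathcal{K}$ be closed and convex, let $\mathcal{A}\subseteq\mathcal{K}$ and $\mathcal{B}\subseteq\mathbb{R}^d\setminus\mathcal{K}$ be compact sets of positive volume, and let $1/2<\theta<1$. For $\mathcal{S}\in\{\mathcal{A},\mathcal{B}\}$, $t>0$ and $x\in\mathbb{R}^d$, define
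\begin{align*}
h_{\mathcal{S}}(t,x)=\Phi^{-1}\{\theta\,\pr(x+t^{1/2}Z\in\mathcal{S})\}.
\end{align*}
Then, everywhere on $(0,1]\times\mathbb{R}^d\times\mathbb{R}^d$,
\begin{align*}
F(t,x,v):=h_{\mathcal{A}}(t,x+v)+h_{\mathcal{A}}(t,x-v)+2h_{\mathcal{B}}(t,x)\leq0.
\end{align*}
\end{lemma}

\begin{proof}
The function $u=\Phi(h_{\mathcal{S}})$ is $\theta$ times the integral of the $\mathcal{N}_d(x,tI_d)$ density over the compact set $\mathcal{S}$. It is therefore smooth, takes values in $(0,\theta)$, and satisfies $2\partial_tu=\Delta u$, as the density does. Since $\phi'(a)=-a\phi(a)$, the chain rule gives
\begin{align}\label{eq:pde}
2\partial_th_{\mathcal{S}}=\Delta h_{\mathcal{S}}-h_{\mathcal{S}}\|\nabla h_{\mathcal{S}}\|^2.
\end{align}

\medskip
\noindent\textit{Step 1: the set $\{F\geq0\}$ is compact.}
Both $h_{\mathcal{A}}$ and $h_{\mathcal{B}}$ are bounded above by $M=\Phi^{-1}(\theta)>0$. Hence, where $F\geq0$, each of the three values of $h$ in $F$ is at least $-3M$. Choose $R$ with $\pr(\|Z\|>R)<\Phi(-3M)$, so that $h_{\mathcal{S}}(t,y)<-3M$ whenever $\dist(y,\mathcal{S})>Rt^{1/2}$. Then $F(t,x,v)\geq0$ forces
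\begin{align*}
\dist(x\pm v,\mathcal{A})\leq Rt^{1/2};\qquad\dist(x,\mathcal{B})\leq Rt^{1/2}.
\end{align*}
As $t\leq1$, this bounds $x$ and $v$. By convexity the midpoint $x$ of $x\pm v$ is within $Rt^{1/2}$ of $\mathcal{K}$, so $2Rt^{1/2}\geq\dist(\mathcal{K},\mathcal{B})>0$, which bounds $t$ away from zero. Compactness follows because $F$ is continuous.

\medskip
\noindent\textit{Step 2: $F$ is nowhere positive.}
Otherwise, by Step 1, $F/t$ attains a positive global maximum at some $(t,x,v)$. At that point
\begin{align*}
\nabla_vF=0;\qquad\nabla_xF=0;\qquad\Delta_xF\leq0;\qquad\partial_tF\geq F/t>0,
\end{align*}
the last because $\partial_t(F/t)\geq0$, even if $t=1$. The first condition says that $\nabla h_{\mathcal{A}}(t,x+v)$ and $\nabla h_{\mathcal{A}}(t,x-v)$ equal a common vector $p$, and the second then gives $\nabla h_{\mathcal{B}}(t,x)=-p$. The three gradients thus have the same norm. Summing (\ref{eq:pde}) over the terms of $F$ yields
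\begin{align*}
2\partial_tF=\Delta_xF-\|p\|^2F\leq0,
\end{align*}
a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} and relation to earlier proofs}

\begin{proof}
Applying $\Sigma_X^{-1/2}$ to $X$, $W$ and $\mathcal{K}$, we may take $X=Z$. The hypothesis gives $\mathcal{K}$ positive volume, and there is nothing to prove if its complement has volume zero. So we may assume that $H(v)=\Phi^{-1}\{\pr(Z+v\in\mathcal{K})\}$ is finite for all $v$. Set $c=H(0)$.

For large $n$, apply Lemma \ref{lem:three} at $(t,x)=(1,0)$ with $\theta=1-1/n$ and
\begin{align*}
\mathcal{A}=\{z\in\mathcal{K}:\|z\|\leq n\};\qquad\mathcal{B}=\{z:\|z\|\leq n,\ \dist(z,\mathcal{K})\geq1/n\}.
\end{align*}
These sets increase to $\mathcal{K}$ and its complement, and $\Phi^{-1}\{\pr(Z\notin\mathcal{K})\}=-c$. Letting $n\to\infty$ gives
\begin{align}\label{eq:mid}
H(v)+H(-v)\leq2c\qquad(v\in\mathbb{R}^d).
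\end{align}
Condition on $W$ and use its symmetry, followed by (\ref{eq:mid}) and the identity $\Phi(a)-1=-\Phi(-a)$:
\begin{align}\label{eq:interval}
\begin{split}
2\,\pr(Z+W\in\mathcal{K})-1&=E\left[\Phi\{H(W)\}+\Phi\{H(-W)\}-1\right]\\
&\leq E\left[\Phi\{H(W)\}-\Phi\{H(W)-2c\}\right].
\end{split}
\end{align}
The left side is nonnegative by hypothesis, whereas the last integrand is strictly negative if $c<0$. Hence $c\geq0$, and that integrand is the normal probability of an interval of length $2c$. Because $\phi$ is even and decreasing on $[0,\infty)$, it is at most $\Phi(c)-\Phi(-c)=2\,\pr(Z\in\mathcal{K})-1$.
\end{proof}

\begin{remark}
Inequality (\ref{eq:mid}) is not new. It is the special case of Ehrhard's inequality that \citet{fog26} relies on, proved here instead of quoted. The idea of pairing $W$ with $-W$ comes from that paper, and (\ref{eq:interval}) replaces its second lemma and its separate argument that $c\geq0$.

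Equation (\ref{eq:pde}) and the cancellation in Step 2 are due to \citet{bor03}. Maximizing a midpoint defect to prove concavity goes back to \citet{kor83}; see also \citet{ish22} for the preservation of $\Phi^{-1}$-concavity by heat flow. Devices like the factor $\theta$ occur in \citet[Corollary 1]{bar09} and \citet{van18}.

The saving over the earlier heat flow proofs comes from Step 1. With the middle term written through the complement of $\mathcal{K}$, all three terms of $F$ are bounded above, so a single very negative term makes $F$ negative. One distance estimate then handles both small $t$ and large $(x,v)$. No inequality between initial data has to be arranged, and the indicator functions need no smoothing.
\end{remark}

\subsection{Proof of Corollary \ref{cor:loewner}}

\begin{proof}
We condense the argument of \citet[\S 3.3]{fog26}. Since $z^\T\Sigma_Yz=0$ implies $z^\T\Sigma_Xz=0$, both vectors lie almost surely in the column space of $\Sigma_Y$. The claim is trivial if that space is $\{0\}$. Otherwise we restrict to it and assume $\Sigma_Y\succ0$. For $0<\epsilon<1$, take independent vectors
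\begin{align*}
X_\epsilon\sim\mathcal{N}_d\{0,(1-\epsilon)\Sigma_X+\epsilon\Sigma_Y\};\qquad W_\epsilon\sim\mathcal{N}_d\{0,(1-\epsilon)(\Sigma_Y-\Sigma_X)\}.
\end{align*}
The first is nondegenerate and their sum has the law of $Y$, so Theorem \ref{thm:main} gives $\pr(X_\epsilon\in\mathcal{K})\geq\pr(Y\in\mathcal{K})$. As $\epsilon\downarrow0$, $X_\epsilon$ converges in distribution to $X$. Closedness of $\mathcal{K}$ then gives $\pr(X\in\mathcal{K})\geq\limsup_{\epsilon\downarrow0}\pr(X_\epsilon\in\mathcal{K})\geq\pr(Y\in\mathcal{K})$.
\end{proof}

\section{Illustration and the role of normality}
\subsection{An illustration with half-spaces}

Half-spaces explain the choice of $F$. Let $\mathcal{K}=\{z:z_1\leq c\}$, and form $F$ without truncation, taking $\theta=1$, $\mathcal{A}=\mathcal{K}$ and $\mathcal{B}=\mathbb{R}^d\setminus\mathcal{K}$. Then $h_{\mathcal{A}}=-h_{\mathcal{B}}=(c-x_1)/t^{1/2}$, so $F$ vanishes identically and (\ref{eq:mid}) is an equality. In particular $\{F\geq0\}$ is not compact; the truncation in Lemma \ref{lem:three} is what makes it so.

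The same example shows that the threshold 1/2 cannot be lowered. If $W=\pm(s,0,\ldots,0)^\T$ with equal probabilities, then
\begin{align*}
2\,\pr(Z+W\in\mathcal{K})-1=\Phi(s+c)-\Phi(s-c).
\end{align*}
For $c<0$, $\pr(Z+W\in\mathcal{K})$ tends to 1/2 as $s\to\infty$, while $\pr(Z\in\mathcal{K})=\Phi(c)<1/2$.

\subsection{A counterexample under symmetry and log-concavity}

Anderson's Theorem holds for every symmetric log-concave density, so one might hope to prove Theorem \ref{thm:main} from these two properties and dispense with (\ref{eq:pde}). They are not enough. Let $X$ be uniform on $[-1,1]^2$, let $W=\pm(1/2,1/2)^\T$ with equal probabilities independently of $X$, and let $\mathcal{K}=\{w:\max(w_1,w_2)\leq1/2\}$. Then
\begin{align*}
\pr(X+W\in\mathcal{K})=\frac12\left(1+\frac14\right)=\frac58>\frac9{16}=\pr(X\in\mathcal{K}).
\end{align*}
Any proof must therefore use something more about the normal law. In ours, that input is the heat equation.

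\begin{thebibliography}{99}

\bibitem[Anderson(1955)]{and55}
Anderson, T.~W. (1955).
The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities.
\emph{Proceedings of the American Mathematical Society}, 6:170--176.

\bibitem[Barthe and Huet(2009)]{bar09}
Barthe, F. and Huet, N. (2009).
On Gaussian Brunn--Minkowski inequalities.
\emph{Studia Mathematica}, 191:283--304. Numbering as in arXiv:0804.0886.

\bibitem[Borell(2003)]{bor03}
Borell, C. (2003).
The Ehrhard inequality.
\emph{Comptes Rendus Math\'ematique}, 337:663--666.

\bibitem[Ehrhard(1983)]{ehr83}
Ehrhard, A. (1983).
Sym\'etrisation dans l'espace de Gauss.
\emph{Mathematica Scandinavica}, 53:281--301.

\bibitem[Fogarty(2026)]{fog26}
Fogarty, C.~B. (2026).
Gaussian comparison above the median.
arXiv:2607.06874.

\bibitem[Huang et~al.(2026)]{hua26}
Huang, Y., Tang, S., and Wang, S. (2026).
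From Cauchy to Gaussian: sharp lower deviations and Ehrhard-type inequality.
arXiv:2610.14880.

\bibitem[Ishige et~al.(2022)]{ish22}
Ishige, K., Salani, P., and Takatsu, A. (2022).
Characterization of $F$-concavity preserved by the Dirichlet heat flow.
arXiv:2207.13449.

\bibitem[Korevaar(1983)]{kor83}
Korevaar, N.~J. (1983).
Convex solutions to nonlinear elliptic and parabolic boundary value problems.
\emph{Indiana University Mathematics Journal}, 32:603--614.

\bibitem[Milman et~al.(2026)]{mil26}
Milman, E., Nakamura, S., and Tsuji, H. (2026).
Gaussian inequalities with different covariance matrices -- the heterovariant Gaussian Brunn--Minkowski inequality.
arXiv:2610.13596.

\bibitem[Neeman and Paouris(2016)]{nee16}
Neeman, J. and Paouris, G. (2016).
An interpolation proof of Ehrhard's inequality.
arXiv:1605.07233.

\bibitem[van Handel(2018)]{van18}
van Handel, R. (2018).
The Borell--Ehrhard game.
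\emph{Probability Theory and Related Fields}, 170:555--585.

\end{thebibliography}
\end{document}
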